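\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={6.5in,8.75in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Vt}{V_{tot}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\textbf{Chaos and the Top of the Potential at the X-points of 2-d Bohmian Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two properties of the nodal point-X-point complex (NPXPC) of 2-d Bohmian flows. First, the X-point of a fast nodal point lies asymptotically at a local maximum of the total potential. This holds for every smooth wavefunction with non-vanishing gradient at its nodes, with a sharp error, and it can fail for slow nodal points. Second, the NPXPC does generate chaos. For an open family of states of the isotropic oscillator we construct trajectories with prescribed numbers of turns around the nodal point, and we obtain an explicit lower bound for the topological entropy, which can be arbitrarily large.
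\end{abstract}

\section{Introduction}

In Bohmian Quantum Mechanics \cite{Bohm} a solution $\Psi=|\Psi|e^{iS}$ of the Schr\"odinger equation
\begin{equation}
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+V\Psi\qquad(\hbar=m=1)
\end{equation}
guides a particle with the velocity $\mathbf v=\nabla S$. The particle feels the total potential
\begin{equation}\label{HJ}
\Vt=V-\frac{\nabla^2|\Psi|}{2|\Psi|}=-\partial_tS-\tfrac12|\mathbf v|^2 .
\end{equation}
A nodal point $N$ is a zero of $\Psi$. It is called simple if the gradients of $\re\Psi$ and $\im\Psi$ are independent there, and it then has a velocity $W=\dot N$. An X-point is a saddle of the field $\mathbf v-W$ near $N$. The complex formed by $N$ and $X$ was identified as a source of chaos in \cite{EKC1,EKC2}, by means of an adiabatic approximation and numerical experiments.

Tzemos and Contopoulos \cite{TC} found numerically, for one wavefunction, that $X$ lies very near the maximum of $\Vt$. They also saw that $\Vt(X)$ appears to diverge when $N$ escapes to infinity, and they asked how general the first phenomenon is. Further numerical examples were given in \cite{TC2,TC3}.

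Proofs of Bohmian chaos are scarce. A solvable example with a kicked Hamiltonian is given in \cite{FS}. Wisniacki and Pujals \cite{WP} outlined a proof for a model velocity field, that of a point vortex with prescribed motion. For the three lowest states of the isotropic oscillator, Borondo et al.\ \cite{BLVW} established integrability when the nodal path is a circle and applied KAM theory nearby, but their chaotic layers were found numerically. We know of no earlier proof of positive entropy for the Bohmian flow of a harmonic oscillator.

Our results are the following.
\begin{itemize}
\item We answer the question of \cite{TC} (Theorem~\ref{pot} and its corollaries). In a bounded region, the distance from $X$ to a local maximum of $\Vt$ is $O(1/|W|)$ times the size of the NPXPC, and this order is attained. The height of the maximum is asymptotic to $|W|^2/2$. Without an assumption on the speed the statement is false.
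\item For the wavefunction of \cite{TC} we prove the divergence and find its law. If $\tau$ is the time remaining until $y_N=\pm\infty$, then $\Vt(X)$ grows like $\tau^{-4}$ and differs from the maximum by a quantity of order $\tau^8$.
\item We prove that the NPXPC creates horseshoes (Theorem~\ref{chaos}). For a nodal point of the isotropic oscillator on a large closed path of period $T$, the topological entropy per unit time is at least $(1-o(1))(\max|N|^2-\min|N|^2)/(2T)$.
\end{itemize}
No numerical computation enters the proofs. We write $A\asymp B$ when $A/B$ lies between two positive constants. We identify $\mathbb C$ with $\mathbb R^2$, so that multiplication by $i$ is the rotation $J$ by $\pi/2$.

\section{The models}

Only the phase of $\Psi$ enters $\mathbf v$ and the right side of \eqref{HJ}. We may therefore write $\Psi=R_0e^{-iEt}\Phi$, with any smooth $R_0>0$ and any real constant $E$, and work with $\Phi$. For oscillators $R_0$ is the Gaussian and $\Phi$ is a polynomial.

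The \emph{first model} is that of \cite{PV,TC}. Here $V=\frac12(x^2+c^2y^2)$ with $c>0$ irrational, $\Omega=1+c$, $E=\Omega/2$ and
\begin{equation}\label{PV}
\Phi=1+axe^{-it}+Bxye^{-i\Omega t},\qquad
x_N=-\frac{\sin\Omega t}{a\sin ct},\quad y_N=-\frac{a\sin t}{B\sin\Omega t},
\end{equation}
where $a$ and $B=b\sqrt c$ are real and non-zero.

The \emph{second model} has $V=\frac12(x^2+y^2)$ and $E=1$. Take a complex polynomial $P(z_1,z_2)=\sum c_{jk}z_1^jz_2^k$ and a large parameter $\lambda$. With the monic Hermite polynomials $h_j=2^{-j}H_j$, an exact solution is given by
\begin{equation}\label{fam}
\Phi_\lambda=\sum c_{jk}\lambda^{-j-k}h_j(x)h_k(y)e^{-i(j+k)t}.
\end{equation}
For $\xi\in\mathbb R^2$ the function $\Phi_\lambda(\lambda\xi,t)$ is a polynomial in $\lambda^{-2}$ with constant term $P(e^{-it}\xi)$. We assume:
\begin{quote}
(H) The map $\xi\mapsto P(e^{-it}\xi)$ has a simple zero $n(t)\in\mathbb R^2$, continuous in $t$ and periodic with period $T\in2\pi\mathbb N$, and $|n(t)|$ is not constant.
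\end{quote}
This is an open condition on the coefficients. It holds for $P=1-z_1/\alpha_0-iz_2/\beta_0$ with $\alpha_0>\beta_0>0$, where $n=(\alpha_0\cos t,\beta_0\sin t)$. That is the three-state model of \cite{WP,BLVW}. Small perturbations of it give examples of every degree.

By the implicit function theorem $n$ is analytic, and $\Phi_\lambda$ has a nodal point $N=\lambda n_\lambda(t)$ with $n_\lambda=n+O(\lambda^{-2})$. We put
\[
w=\dot n,\qquad f=\tfrac14|n|^2,
\]
and let $K(t):\mathbb R^2\to\mathbb C$ be the differential of $P(e^{-it}\xi)$ at $n(t)$. After a reflection we may assume $\det K>0$. Differentiating $P(e^{-it}n)=0$ gives
\begin{equation}\label{Kw}
Kw=JKn .
\end{equation}
If $n$ vanished once, then $P(0)=0$ and $n\equiv0$ by uniqueness. Hence $n$ and $w$ never vanish.

\section{Bohmian vortices: attraction and repulsion by the nodal point}

In this section and the next we study the second model. We use the coordinate $U=\lambda(\mathbf x-N)=re_r(\vartheta)$ and the fast time $s=\lambda^2t$, whose derivative is denoted by a prime. Estimates are uniform in $t$, in bounded $r$ and in large $\lambda$.

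We have $\lambda^2\Phi_\lambda=KU+\lambda^{-2}Z(U,t)$, where $Z$ is a polynomial in $U$ without constant term, with coefficients smooth in $t$ and $\lambda^{-2}$. So the phase is $\arg(Ke_r)+\lambda^{-2}\sigma(r,\vartheta,t)$. The function $\sigma$ is smooth through $r=0$ and is unchanged by $(r,\vartheta)\mapsto(-r,\vartheta+\pi)$. The equation of motion $U'=\nabla_US-\dot n_\lambda$ becomes
\begin{equation}\label{polar}
r'=g_1(r,\vartheta,t),\qquad \vartheta'=\frac{\omega_\lambda(\vartheta,t)}{r^2}+\frac{g_2(r,\vartheta,t)}{r}.
\end{equation}
Up to smooth terms of order $\lambda^{-2}$, the coefficients are
\[
g_1=-w\cdot e_r,\qquad g_2=-w\cdot e_\vartheta,\qquad \omega_\lambda=\omega:=\det K/|Ke_r|^2 .
\]
Moreover $\omega_\lambda$ is exactly $\pi$-periodic in $\vartheta$, and $g_1(0,\vartheta+\pi,t)=-g_1(0,\vartheta,t)$.

Dropping the small terms and fixing $t$ gives the frozen field $F_t=\omega e_\vartheta/r-w$. Its only zero $X_0(t)$ has $e_\vartheta=w/|w|$ and $r=r_X:=\omega/|w|$. Let $\nu(t)$ be a continuous polar angle of $X_0(t)$ and put $\psi=\vartheta-\nu$. The frozen equations are
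\begin{equation}\label{frozen}
r'=-|w|\sin\psi,\qquad \psi'=\frac{\omega}{r^2}-\frac{|w|\cos\psi}{r}.
\end{equation}
Their Jacobian at $X_0$ has determinant $-|w|\omega/r_X^3<0$, so $X_0$ is a saddle. By the first equation, one unstable asymptotic curve starts into $\{r<r_X,\ \psi>0\}$ and one stable curve arrives from $\{r<r_X,\ \psi<0\}$. We call them the \emph{inner} curves.

\begin{lemma}\label{spiral}
If $\dot f(t)<0$, the inner unstable curve of $F_t$ tends to the nodal point. If $\dot f(t)>0$, the inner stable curve does so in reversed time.
\end{lemma}

\begin{proof}
Let $\mu=|KU|^2e^{-2n\cdot U}$. The field $\mu F_t=e^{-2n\cdot U}(\det K\,JU-|KU|^2w)$ is smooth on the whole plane. By \eqref{Kw}, $Kw\cdot KU=-\det K\,(n\cdot JU)$, and therefore
\begin{equation}\label{dulac}
\operatorname{div}(\mu F_t)=2(n\cdot w)\mu=4\dot f\mu .
\end{equation}

In the half-plane $0<\psi<\pi$ the radius decreases. It stays away from zero there, because $(r\cos\psi)'=(\omega/|w|)(\log r)'$ and $|r\cos\psi|\le r$. Also $\psi'>0$ on the segment $\psi=0$, $r<r_X$ and on the ray $\psi=\pi$. So the inner unstable curve reaches this ray. Otherwise its limit set would be an invariant subset of a circle of radius less than $r_X$, and \eqref{frozen} has no such set. In the same way the inner stable curve reaches the ray in reversed time, through the other half-plane.

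These two arcs, with the segment of the ray between their ends, bound a region. Suppose $\dot f<0$. By \eqref{dulac} the segment is not a point and the flow crosses it inwards. The region is thus forward invariant, and the unstable curve remains in it. Equation \eqref{dulac} also excludes periodic orbits and closed chains of connecting orbits, including a loop at $X_0$. By the Poincar\'e-Bendixson theorem the curve tends to the other zero of $\mu F_t$, which is $U=0$. For $\dot f>0$ we reverse time.
\end{proof}

The frozen spirals near $N$ were calculated by averaging in \cite{EKC1,EKC2}. We need a version for the true, time dependent equations.

\begin{lemma}\label{avg}
There is a function $I=\log r+ra_1(\vartheta,t)+r^2a_2(\vartheta,t)$, with $a_1,a_2$ bounded, such that for $r\le1$ the solutions of \eqref{polar} satisfy
\begin{equation}\label{Idot}
\dot I=\lambda^2\big(\dot f+O(r)+O(\lambda^{-2})\big).
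\end{equation}
\end{lemma}

\begin{proof}
Below, $g_1$, $\partial_rg_1$ and $g_2$ are evaluated at $r=0$, and $\langle\cdot\rangle$ is the mean over $\vartheta$. By \eqref{polar},
\[
I'=\frac{g_1+\omega_\lambda\partial_\vartheta a_1}{r}+\chi+\omega_\lambda\partial_\vartheta a_2+O(r),\qquad
\chi=\partial_rg_1+g_1a_1+g_2\partial_\vartheta a_1 .
\]
The function $g_1/\omega_\lambda$ changes sign under $\vartheta\mapsto\vartheta+\pi$, so $\partial_\vartheta a_1=-g_1/\omega_\lambda$ has a periodic solution. Put $\bar\chi=\langle\chi/\omega_\lambda\rangle/\langle1/\omega_\lambda\rangle$ and solve $\partial_\vartheta a_2=(\bar\chi-\chi)/\omega_\lambda$. We take both solutions with mean zero. Then $I'=\bar\chi+O(r)$. Since $\langle a_1\partial_\vartheta a_1\rangle=0$,
\[
\bar\chi=-\frac{\langle(w\cdot e_r)(w\cdot e_\vartheta)/\omega^2\rangle}{\langle1/\omega\rangle}+O(\lambda^{-2}).
\]
Choose axes in which $\Sigma=K^TK/\det K$ equals $\operatorname{diag}(\Sigma_1,\Sigma_2)$. Then $1/\omega=\Sigma_1\cos^2\vartheta+\Sigma_2\sin^2\vartheta$. The numerator is $\frac14(\Sigma_1^2-\Sigma_2^2)w_1w_2$ and the denominator is $\frac12(\Sigma_1+\Sigma_2)$, so the main term is $\frac12(\Sigma_2-\Sigma_1)w_1w_2$. On the other hand \eqref{Kw} gives $n=-J\Sigma w$, whence $\dot f=\frac12n\cdot w=\frac12(\Sigma_2-\Sigma_1)w_1w_2$.
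\end{proof}

Thus the vortex captures particles while it approaches the centre of the oscillator, and releases them while it recedes.

\section{Chaotic trajectories in the frame of the nodal point}

We now combine capture and release. The general idea of chaos by repeated separatrix crossing comes from slowly varying Hamiltonian systems \cite{EE,KW,GKMO}. Here the frozen system is not Hamiltonian, and the unbounded rotation rate near $N$ supplies exponentially many symbols.

Let $e_u(t),e_s(t)$ be the unit eigenvectors at $X_0(t)$ that point along the inner curves. Write $U=X_0+z_ue_u+z_se_s$. For a small fixed $\delta$ let $\mathcal B(t)$ be the box $|z_u|,|z_s|\le2\delta$, in which $|\psi|<1$ modulo $2\pi$. A trajectory \emph{makes $k$ turns} between two visits to the box if $\psi$ increases by $2\pi k$, up to an error smaller than $2$.

\begin{theorem}\label{chaos}
Assume (H), and let $\Delta=\frac12(\max|n|^2-\min|n|^2)$ and $0<\theta<\Delta$. There are numbers $\theta<\theta_1<\theta_2<\Delta$ and a time $t_0$ such that the following holds for all large $\lambda$.
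\begin{enumerate}
\item For every sequence $(k_j)_{j\in\mathbb Z}$ of integers in $[e^{\theta_1\lambda^2},e^{\theta_2\lambda^2}]$, some Bohmian trajectory is in the box at all times $t_0+jT$ and makes $k_j$ turns between $t_0+jT$ and $t_0+(j+1)T$. Periodic sequences are realized by periodic trajectories.
\item The time-$T$ map has a compact invariant set, away from the nodes, with topological entropy larger than $\theta\lambda^2$. There are uncountably many trajectories with Lyapunov characteristic number larger than $\theta\lambda^2/T$, and there is a hyperbolic horseshoe.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: times of capture and release.}
Let $t_m$ be a global minimum point of $f$. Let $t_0<t_m<t_1$ be the nearest global maximum points, so that $t_1\le t_0+T$. The analytic function $f$ has finitely many critical points in $(t_0,t_1)$. Choose a compact interval $\mathcal L$ that lies above their critical values, above $f_{\min}+\theta/2$, and below $f_{\max}$.

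For $\ell\in\mathcal L$ the equation $f=\ell$ has exactly two roots $t_c(\ell)<t_m<t_r(\ell)$ in $(t_0,t_1)$. We have $\dot f(t_c)<0<\dot f(t_r)$, and $f<\ell$ between them. By compactness there is $c_1>0$ with
\begin{equation}\label{slope}
f(t')-f(t)\ge c_1(t-t')\qquad(t'\le t\le t_m)
\end{equation}
for all $t'$ in a neighbourhood of $t_c(\mathcal L)$. The mirror inequality holds near $t_r(\mathcal L)$.

\emph{Step 2: passage through the box.}
In the box the equations are
\[
z_u'=\mu_u(t)z_u+R_u,\qquad z_s'=-\mu_s(t)z_s+R_s,
\]
with $\mu_u,\mu_s$ bounded below by a positive constant, $R=O(|z|^2+\lambda^{-2})$ and $\partial_zR=O(|z|+\lambda^{-2})$. Following Shilnikov \cite{Sh}, we prescribe $z_s=\delta$ at an initial time $s_-$ and $z_u=\delta$ at a final time $s_+$. This is equivalent to
\begin{align*}
z_s(s)&=\delta e^{-\int_{s_-}^s\mu_s}+\int_{s_-}^se^{-\int_{\tilde s}^s\mu_s}R_s\,d\tilde s,\\
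z_u(s)&=\delta e^{-\int_s^{s_+}\mu_u}-\int_s^{s_+}e^{-\int_s^{\tilde s}\mu_u}R_u\,d\tilde s .
\end{align*}
For small $\delta$ and large $\lambda$ the right side is a contraction of the set $\sup|z_u|,\sup|z_s|\le2\delta$, whatever the length of the interval. So there is a unique solution in the box, and it depends continuously on the two times.

We use this solution with initial time $t_r(\ell')-T$ and final time $t_c(\ell)$, where $\ell,\ell'\in\mathcal L$. This interval contains $t_0$, and its length is bounded below.

\emph{Step 3: capture.}
Fix $r_0$, smaller than all radii in the box, such that for $r\le r_0$ and large $\lambda$ we have $|I-\log r|\le1$ and $\psi'\asymp r^{-2}$, and the error terms inside the bracket in \eqref{Idot} add up to at most $c_1/2$. Put $r_1=e^{-3}r_0$.

We claim that the solution of Step 2, continued forward, first reaches $r=r_1$ at a time $t'=t_c(\ell)+O(\lambda^{-2})$, uniformly in $\ell,\ell'$. Take any sequence of these solutions with $\lambda\to\infty$, and measure $s$ from $t_c(\ell)$. A subsequence converges, on compact intervals, to a solution of a frozen system with $\dot f<0$. The limit stays in the box for $s\le0$ and has $z_u(0)=\delta$. Since $\delta$ is small, it lies on the inner unstable curve. By Lemma~\ref{spiral} it enters $r<r_1$ in finite time. Thus no sequence can violate the claim. Up to time $t'$ the variables $r$ and $\psi$ stay bounded.

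For $t'\le t\le t_m$, as long as $r\le r_0$, equations \eqref{Idot} and \eqref{slope} give $I(t)-I(t')\le-\frac12c_1\lambda^2(t-t')$. Hence
\[
r(t)\le e^2r_1e^{-c_1\lambda^2(t-t')/2}<r_0 .
\]
The bound therefore holds up to $t_m$, and $\lambda^2\int_{t'}^{t_m}r\,dt=O(1)$. Integrating \eqref{Idot} again, we find
\[
\log r(t)=-\lambda^2\big(\ell-f(t)\big)+O(1)\qquad(t'\le t\le t_m).
\]
In particular the particle does not hit $N$.

Normalize $\psi$ by $|\psi|<1$ in the box. Then $\psi(t_m)$ is $O(1)$ plus a quantity comparable to $\lambda^2\int_{t'}^{t_m}e^{2\lambda^2(\ell-f)}dt$. We bound the integral above by using $f\ge f_{\min}$, and below by restricting it to $[t_m-\lambda^{-2},t_m]$. This gives
\begin{equation}\label{mid}
\log r(t_m)=-\lambda^2(\ell-f_{\min})+O(1),\qquad
\log\psi(t_m)=2\lambda^2(\ell-f_{\min})+O(\log\lambda).
\end{equation}
The same argument applies in reversed time, from $t_r(\ell')-T$ back to $t_m-T$. It gives \eqref{mid} at $t_m-T$, with $\ell'$ for $\ell$ and $-\psi$ for $\psi$.

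\emph{Step 4: matching.}
Take unknowns $(\ell_j,\ell_j')\in\mathcal L^2$ for $j\in\mathbb Z$. Let the $j$-th arc be the solution of Step 2 on $[t_r(\ell_{j-1}')+(j-1)T,\ t_c(\ell_j)+jT]$, continued both ways as in Step 3. At time $t_m+jT$, denote the values of $(r,\psi)$ by $(\rho_j,\Theta_j)$ on the $j$-th arc and by $(\rho_j',-\Theta_j')$ on the next arc. The arcs form one trajectory with the required turns if
\begin{equation}\label{match}
\rho_j=\rho_j',\qquad \Theta_j+\Theta_j'=2\pi k_j\qquad(j\in\mathbb Z).
\end{equation}
Define
\[
e_j=\ell_j-\ell_j'+\frac{\log(\rho_j/\rho_j')}{\lambda^2},\qquad
e_j'=\max(\ell_j,\ell_j')-f_{\min}-\frac{\log(\Theta_j+\Theta_j')}{2\lambda^2}.
\]
Each of these is a continuous function of finitely many unknowns, and by \eqref{mid} it is uniformly $O(\lambda^{-2}\log\lambda)$.

Put $\bar\ell_j=f_{\min}+\log(2\pi k_j)/(2\lambda^2)$. Then \eqref{match} reads $\ell_j-\ell_j'=e_j$ and $\max(\ell_j,\ell_j')=\bar\ell_j+e_j'$, that is,
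\begin{equation}\label{fix}
\ell_j=\bar\ell_j+e_j'+\min(e_j,0),\qquad \ell_j'=\bar\ell_j+e_j'-\max(e_j,0).
\end{equation}
Choose $\theta_1,\theta_2$ so that $f_{\min}+\frac12[\theta_1,\theta_2]$ is the middle third of $\mathcal L$. For large $\lambda$, the right side of \eqref{fix} is a continuous self-map of the compact convex set $(\mathcal L^2)^{\mathbb Z}$. It has a fixed point by the Schauder-Tychonoff theorem. If $(k_j)$ is periodic, we restrict the map to periodic sequences. This proves the first assertion.

\emph{Step 5: entropy.}
All the trajectories constructed lie in an annulus $e^{-C\lambda^2}\le r\le C$, where the field is smooth. Let $\Lambda$ be the set of positions at time $t_0$ of all trajectories that stay in this annulus, are in the box at the times $t_0+jT$, and have all their numbers of turns in the given range. It is compact and invariant under the time-$T$ map. The numbers of turns define a continuous map from $\Lambda$ onto a full shift with at least $\frac12e^{\theta_2\lambda^2}$ symbols. So the entropy on $\Lambda$ exceeds $\theta\lambda^2$.

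Cut off the field outside a slightly larger annulus, so that the map becomes a smooth diffeomorphism of the sphere. We use three standard results \cite{KH}. By the variational principle, $\Lambda$ carries an ergodic measure of entropy larger than $\theta\lambda^2$, which has no atoms. By Ruelle's inequality for the map and its inverse, one Lyapunov exponent of this measure is at least its entropy and the other is negative. By Katok's theorem, every neighbourhood of the support of an ergodic measure of positive entropy of a smooth surface diffeomorphism contains a hyperbolic horseshoe.
\end{proof}

For the three-state model, let $N$ describe an ellipse with semi-axes $\alpha>\beta$. Keeping $\alpha/\beta$ fixed, we obtain
\begin{equation}
\text{entropy per unit time}\ \ge\ (1-o(1))\,\frac{\alpha^2-\beta^2}{4\pi}\qquad(\beta\to\infty).
\end{equation}
The case $\alpha=\beta$ is integrable \cite{BLVW}, so the last condition in (H) cannot be dropped.

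\section{The potential}

Now let $\Psi$ be any smooth solution, in any real potential, with a simple nodal point of velocity $W\ne0$. Put $D=\partial_t+W\cdot\nabla$. Completing the square in \eqref{HJ} gives
\begin{equation}\label{bern}
\Vt=E+\tfrac12|W|^2-\tfrac12|\mathbf v-W|^2+\Gamma,\qquad \Gamma=-\im\frac{D\Phi}{\Phi}.
\end{equation}
This is Bernoulli's law for the Madelung fluid \cite{Mad}, written in the frame of $N$. The kinetic term is largest exactly at the X-points. The frame of $N$ is special because $D\Phi$ vanishes at $N$, so that $\Gamma$ is bounded there.

For example, the three-state model can be written with $E=2$ and $\Phi=e^{it}-x/\alpha-iy/\beta$. Then $D\Phi\equiv0$. Its X-point is \emph{exactly} the global maximum of $\Vt$, for all $\alpha,\beta,t$, and the height is $2+|W|^2/2$.

In general we must control $\Gamma$. The difficulty is that a fast vortex is usually almost degenerate, so the estimates have to be uniform in its shape.

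Fix the time. Take Cartesian coordinates $u=(u_1,u_2)$ centred at $N$, with the $u_2$-axis along $W$. Dividing $\Phi$ by the constant $\partial_1\Phi(N)$, we have
\[
\Phi=u_1+\gamma u_2+O(|u|^2).
\]
We orient the $u_1$-axis so that $\im\gamma>0$, and put $d=\im\gamma/|W|$. Let $\varepsilon$ be a number such that, for $|u|\le2d$,
\begin{equation}\label{eps}
|\nabla^j\Phi|\le\varepsilon|W|d^{2-j}\quad(j=2,3),\qquad
|\nabla^jD\Phi|\le\varepsilon|W|^2d^{1-j}\quad(j=1,2).
\end{equation}

\begin{theorem}\label{pot}
For every $\kappa>0$ there are $\delta_0,\varepsilon_0>0$ with the following property. If $|\gamma|\le\kappa$ and $\varepsilon\le\varepsilon_0$, the disc $|u-(d,0)|\le\delta_0d$ contains exactly one zero $X$ of $\mathbf v-W$ and exactly one critical point $M$ of $\Vt$. The point $X=(d,0)+O(\varepsilon d)$ is a saddle of the flow, and $M$ is the maximum of $\Vt$ on the disc.

Put $A=\nabla\mathbf v(X)$ and $q=A^{-1}\nabla\Gamma(X)$. Then $|q|=O(\varepsilon|W|)$ and
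\begin{gather}
\frac{|M-X|}{|X-N|}\asymp\frac{|q|}{|W|},\qquad
\Vt(M)-\Vt(X)=\tfrac12|q|^2\big(1+O(\varepsilon)\big),\label{gap}\\
\Vt(X)=E+\tfrac12|W|^2\big(1+O(\varepsilon)\big),\qquad
\operatorname{Hess}\Vt(M)=-A^2+O(\varepsilon|W|^2/d^2).\label{height}
\end{gather}
The constants depend only on $\kappa$. No lower bound on $\im\gamma$ is needed.
\end{theorem}

\begin{proof}
Put $u=dU$ and $L=U_1+\gamma U_2$. On the disc $\mathcal D=\{|U-(1,0)|\le\delta_0\}$ we have $|L|\ge\frac12$ if $\delta_0\le1/(2+2\kappa)$.

By \eqref{eps} and Taylor's formula, $\Phi/d=L+O(\varepsilon\im\gamma)$ in $C^3(\mathcal D)$. Since $D\Phi(N)=0$, we also have $D\Phi/d=O(\varepsilon|W|^2)$ in $C^2(\mathcal D)$. The phase of $L$ has gradient $\im\gamma\,JU/|L|^2$. The factor $\im\gamma$ is thus common to the main term and the error, and it cancels when we divide by $d|W|$. In $C^2(\mathcal D)$ we obtain
\[
p(U):=\frac{\mathbf v-W}{|W|}=\frac{JU}{|L|^2}-(0,1)+O(\varepsilon),\qquad
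G:=\frac{\Gamma}{|W|^2}=O(\varepsilon).
\]
The main term of $p$ vanishes at $(1,0)$, where its Jacobian is
\begin{equation}\label{A0}
A_0=\begin{pmatrix}0&-1\\-1&-2\re\gamma\end{pmatrix},\qquad\det A_0=-1 .
\end{equation}
It depends smoothly on $\gamma$ in the whole compact set $|\gamma|\le\kappa$. We apply the inverse function theorem with uniform constants. For small $\delta_0$ and $\varepsilon_0$, the map $p$ is a diffeomorphism of $\mathcal D$ whose inverse is bounded in $C^2$, and its image contains a ball $|p|\le p_0$ with $p_0=p_0(\kappa)>0$. Hence $X$ exists, is unique, lies at $U=(1,0)+O(\varepsilon)$, and has $A=(|W|/d)(A_0+O(\varepsilon))$. It is a saddle by \eqref{A0}.

We now use $p$ itself as the coordinate. By \eqref{bern},
\[
\Vt=E+|W|^2\big(\tfrac12-\tfrac12|p|^2+G(p)\big),
\]
and $G$ is still $O(\varepsilon)$ in $C^2$. A critical point satisfies $p=\nabla G(p)$, so it lies in the ball. There $\nabla G$ is a contraction, and $\Vt$ is strictly concave in $p$. So there is exactly one critical point $p_M$, and it is the maximum on the ball. Outside the ball $\Vt<\Vt(X)$ for small $\varepsilon$.

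The Hessian of $G$ is $O(\varepsilon)$. It follows that $p_M=\nabla G(0)+O(\varepsilon|\nabla G(0)|)$ and that
\[
\Vt(M)-\Vt(X)=\tfrac12|W|^2|\nabla G(0)|^2\big(1+O(\varepsilon)\big).
\]
Since $A$ is symmetric, $|W|\nabla G(0)=q$. This proves \eqref{gap}, and the value at $p=0$ gives the first formula of \eqref{height}. At the critical point the Hessian in $u$ equals $\nabla\mathbf v(M)\,(-\mathrm{Id}+O(\varepsilon))\,\nabla\mathbf v(M)$. Since $\nabla\mathbf v(M)=A+O(\varepsilon|W|/d)$, the second formula follows.
\end{proof}

By \eqref{height}, the principal curvatures of the potential hill are asymptotically the squares of the eigenvalues of the X-point. We next show that a large speed forces \eqref{eps}.

\begin{corollary}\label{bounded}
Let $\Psi$ be a smooth solution. Consider a compact set of space-time on which $\Psi$ and $\nabla\Psi$ have no common zero. Theorem~\ref{pot} applies, with $\varepsilon=O(1/|W|)$, to every sufficiently fast simple nodal point in this set. Moreover
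\begin{equation}\label{qgen}
|q|=\Big|\im\frac{\partial_2^2\Psi(N)}{\partial_1\Psi(N)}\Big|+O(1/|W|).
\end{equation}
\end{corollary}

\begin{proof}
Take $\Phi=\Psi$. At $N$ the gradient is bounded below, while $|W|\partial_2\Psi=-\partial_t\Psi$ is bounded. So $|\partial_1\Psi|$ is bounded below, $\gamma=O(1/|W|)$ and $d=O(|W|^{-2})$. The left sides in \eqref{eps} are $O(1)$ and $O(|W|)$, which gives $\varepsilon$.

Let $\Phi_{12},\Phi_{22}$ be the second derivatives at $N$ of the normalized $\Phi$. In $C^1(\mathcal D)$ we have $\Phi/d=U_1+O(1/|W|)$ and $D\Phi/d=|W|(\Phi_{12}U_1+\Phi_{22}U_2)+O(1)$. Thus
\[
\Gamma=-|W|\im(\Phi_{12}+\Phi_{22}U_2/U_1)+O(1).
\]
With \eqref{A0} this gives $q=(\im\Phi_{22},0)+O(1/|W|)$.
\end{proof}

The corollary covers the creation and annihilation of pairs of vortices. For instance, the free solution $\Psi=y+(1+i)(x^2+it)$ has the nodal points $(\pm\sqrt{-t},2t)$ for $t<0$. As $t\to0$, \eqref{qgen} gives $|q|\to2$. So $\Vt(M)-\Vt(X)\to2$, and the relative distance in \eqref{gap} is exactly of order $1/|W|$. The order in the corollary is therefore sharp.

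\begin{corollary}\label{far}
Let $\Psi$ be a finite superposition of eigenstates of a 2-d harmonic oscillator, with $\Phi$ of degree $k$. Put $\langle N\rangle=1+|N|$. Consider simple nodal points at which $|\nabla\Phi|\ge c_0\langle N\rangle^{k-1}$, for a fixed $c_0>0$. Theorem~\ref{pot} applies whenever $|W|/\langle N\rangle$ is large enough, uniformly in space and time, with
\[
\varepsilon=O\Big(\frac1{|W|\langle N\rangle}\Big),\qquad d=O\Big(\frac{\langle N\rangle}{|W|^2}\Big).
\]
\end{corollary}

\begin{proof}
The coefficients of $\Phi$ and $\partial_t\Phi$ are bounded in time. Hence $|W|\,|\partial_2\Phi(N)|=O(\langle N\rangle^k)$, so $|\partial_1\Phi(N)|\asymp\langle N\rangle^{k-1}$ and $\gamma=O(\langle N\rangle/|W|)$. After normalization, the left sides in \eqref{eps} are $O(1/\langle N\rangle)$ and $O(|W|/\langle N\rangle)$. Since $d\le1$, the claim follows.
\end{proof}

In the first model \eqref{PV} we have at the nodal point
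\[
|\partial_x\Phi|=1/|x_N|,\qquad|\partial_y\Phi|=|Bx_N|,\qquad|\partial_x\Phi|\ge|By_N|-|a| .
\]
So $|\nabla\Phi|\ge c_0\langle N\rangle$ at all times. At a time $\tau$ from either kind of escape, $x_N\to\pm\infty$ or $y_N\to\pm\infty$, we have $|N|\asymp|\tau|^{-1}$ and $|W|\asymp\tau^{-2}$. Corollary~\ref{far} applies with $\varepsilon=O(|\tau|^3)$, and $\Vt(X)\to+\infty$. For the escape examined in \cite{TC} we can give the exact laws.

\begin{corollary}\label{law}
In the first model let $t_k=k\pi/\Omega$ with $k\ge1$, $\tau=t-t_k$ and $m=\Omega/(a\sin t_k)$. As $\tau\to0$,
\begin{gather*}
\Vt(X)=\tfrac12|W|^2+\tfrac12\Omega+O(\tau^4)=\frac{1+O(\tau)}{2B^2m^2\tau^4},\\
\Vt(M)-\Vt(X)=\tfrac92\,\Omega^2B^4m^6\tau^8\big(1+O(\tau)\big),\qquad
\frac{|M-X|}{|X-N|}\asymp\tau^6 .
\end{gather*}
\end{corollary}

\begin{proof}
We have $\Phi/x=\xi+\eta e^{-i\Omega t}$ with $\xi=1/x-1/x_N$ and $\eta=B(y-y_N)$. Therefore
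\[
(v_x,v_y)=-\frac{\sin\Omega t}{|\Phi/x|^2}\Big(\frac{\eta}{x^2},\,B\xi\Big),\qquad
z:=\frac\eta\xi=\frac{Bx^2v_x}{v_y}.
\]
Using $D\eta=0$ and $D\xi=-\dot x_N\xi(1/x+1/x_N)$, we find
\[
\Gamma=z\,\frac{\Omega\cos\Omega t+\Omega z+\dot x_N(1/x+1/x_N)\sin\Omega t}{1+2z\cos\Omega t+z^2}.
\]
Up to factors $1+O(\tau)$, equation \eqref{PV} gives
\[
x_N=m\tau,\qquad\dot x_N=m,\qquad\dot y_N=\frac{(-1)^k}{Bm\tau^2},\qquad\sin\Omega t=(-1)^k\Omega\tau .
\]
By Corollary~\ref{far}, $d=O(|\tau|^3)$. So at $X$, where $\mathbf v=W$, we have $x=x_N+O(\tau^3)$ and $z=O(\tau^4)$. It follows that
\[
\Gamma=O(\tau^4),\qquad\partial_z\Gamma=3(-1)^k\Omega+O(\tau),\qquad\partial_x\Gamma=O(\tau^3).
\]
The vector $q$ is the gradient of $\Gamma$ with respect to $(v_x,v_y)$. The derivatives of $x$ with respect to these variables are entries of $A^{-1}$, and so are $O(d/|W|)=O(\tau^5)$. Consequently
\[
\frac{\partial z}{\partial v_x}=(-1)^kB^2m^3\tau^4\big(1+O(\tau)\big),\qquad\frac{\partial z}{\partial v_y}=O(\tau^6).
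\]
Thus $|q|=3\Omega B^2|m|^3\tau^4(1+O(\tau))$. The statements follow from \eqref{bern} and \eqref{gap}.
\end{proof}

For $a=b=1$, $c=\sqrt2/2$ and $t=1.6$, the leading term of the difference is $2.25\times10^{-3}$. The values reported in \cite{TC} give $70.1725-70.1703=2.2\times10^{-3}$.

The assumption on the speed cannot be removed. In the oscillator of the first model, with $c<1$, take $\Phi=a_0+xe^{-it}+ye^{-ict}$ with $a_0>0$ small, at the time $t=\pi/(2-2c)$. In polar coordinates $(R,\vartheta)$ around $N$,
\[
\mathbf v=e_\vartheta/R,\qquad W=a_0(c\sin t,-\cos t),\qquad\Gamma=c+(1-c)\cos^2\vartheta .
\]
By \eqref{bern}, every critical point of $\Vt$ satisfies $R^{-1}=W\cdot e_\vartheta$ and
\[
(1-c)\sin2\vartheta=-(W\cdot e_r)(W\cdot e_\vartheta)=O(a_0^2).
\]
Seen from $N$, it lies almost along a coordinate axis. The X-point lies in a direction perpendicular to $W$. That direction does not depend on $a_0$ and is not an axis, because $c$ is irrational. So, as $a_0\to0$, all critical points of $\Vt$ stay away from $X$ by a fixed fraction of $|X-N|$.

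Finally, in the second model $\gamma$ is bounded, $|W|\asymp\lambda$ and $d\asymp1/\lambda$. The left sides in \eqref{eps} are $O(\lambda^{1-j})$, so $\varepsilon=O(\lambda^{-2})$. The box $\mathcal B(t)$ therefore contains both $X$ and $M$. The trajectories of Theorem~\ref{chaos} ride near the top of the potential, spiral down towards the nodal point, and return to the top.

\section{Conclusions}

We have turned two numerical observations about the NPXPC into theorems.
\begin{itemize}
\item The X-point of a fast nodal point lies at a local maximum of the total potential, up to an error given by \eqref{gap}. The height of the maximum is set by the speed of the nodal point, and its curvature by the eigenvalues of the X-point. This includes pair creation and escape to infinity, and it can fail for slow nodal points.
\item In the second model, a nodal point whose distance from the centre varies captures and releases trajectories through its X-point. This produces symbolic dynamics, horseshoes and positive Lyapunov characteristic numbers. Three eigenstates already give arbitrarily large entropy.
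\end{itemize}
Theorem~\ref{chaos} concerns periodic wavefunctions and large nodal paths, which lie in the tail of $|\Psi|^2$. It does not show that the chaotic trajectories have positive Born probability. Nor does it prove chaos for the non-resonant wavefunction \eqref{PV}, whose nodal point escapes to infinity. We leave both questions open.

\end{document}
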